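\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\qe}{\mathfrak q}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BH}{\mathbb H}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\bp}{\mathbf p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Elliptic limit shapes at all complex couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

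\begin{abstract}
We study the limit shape problem for the $U(N)$ $\mathcal N=2^*$ measure on $N$-tuples of partitions with complex coupling, mass and Coulomb parameters. On an open set described by periods, we prove that the partition function does not vanish, expectation values factorize, the limit shape is the Seiberg-Witten curve, and the free energy tends to the prepotential. At every coupling in the upper half-plane, this set contains the dominant Coulomb parameter for almost every chemical potential. This takes Nekrasov's conjecture for the model beyond formal series, positivity and weak coupling.
\end{abstract}
\maketitle

\section{Introduction}

Vershik and Kerov \cite{VK}, and Logan and Shepp \cite{LS}, discovered that a large Young diagram drawn from the Plancherel measure has a deterministic shape. Grekov and Nekrasov \cite{GN} replaced the Plancherel weight $\prod h_\square^{-2}$ by
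\beq
\qe^{|\lambda|}\prod_{\square\in\lambda}\Big(1-\frac{m^2}{\hbar^2h_\square^2}\Big),\qquad \qe=e^{2\pi\ii\tau},
\eeq
and found that the arcsine law becomes elliptic. This weight is the case $N=1$ of the instanton measure of $U(N)$ $\mathcal N=2^*$ gauge theory, which also depends on Coulomb parameters $a=(a_1,\dots,a_N)$. The interest in such shapes comes from Nekrasov's conjecture \cite{N}. As $\hbar\to0$, the limit shape should be the Seiberg-Witten curve, and $\hbar^2\log\cZ$ should tend to $2\pi\ii$ times its prepotential $\cF$.

The parameters $\tau,m,a$ are complex, and so is the measure. A limit shape then means that expectation values converge and factorize. The usual argument for this needs positivity. It is imposed in \cite{GN}, and the sequel \cite{GN2} takes factorization for granted. Nekrasov and Okounkov \cite{NO} proved the conjecture by a variational principle for real parameters. Analytic continuation extends it to complex parameters order by order in $\qe$, and the proofs \cite{NY,BE} for the pure theory also concern formal series. At fixed $\hbar$ the series converges for $|\qe|<1$ \cite{LF}, see also \cite{ABT}, but this does not control the limit. For $N=2$ and a different limit, $\varepsilon_2\to0$, there is an analytic result at small $\qe$ \cite{DGP}. At finite complex coupling the sum can be exponentially smaller than its terms, and can vanish.

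In this paper we treat every $N$, every $m\ne0$ and every $\tau$ in the upper half-plane $\BH$. Start from a Seiberg-Witten curve at weak coupling. Lower $\im\tau$, keeping fixed the imaginary parts of the periods $a$ and $a_D=\partial\cF/\partial a$. Let $\cA$ be the set of pairs $(a,\tau)$ reached while the curve stays smooth. We prove two theorems.
\begin{itemize}
\item Nekrasov's conjecture and the limit shape theorem hold locally uniformly on $\cA$ (Theorem \ref{main}).
\item For every $\tau\in\BH$ and almost every $(\im a,\im a_D)$, the curve stays smooth all the way to $\tau$. Consequently $\cA$ determines the concave envelope of the free energy in $\re a$ (Theorem \ref{large}).
\end{itemize}
Outside $\cA$ we obtain only an upper bound.

In place of the variational principle we use dynamics, and several of the ideas are known. The dual partition function comes from \cite{NO}. Its zeros are related to the non-autonomous elliptic Calogero-Moser system in \cite{BDGT,DDG}; we rederive this by Krichever's method \cite{Kr}. That isomonodromic flows degenerate to Whitham flows is the picture of \cite{LO,Ta,Kr2}, going back to Boutroux. Conditions on real parts of periods are familiar from complex matrix models \cite{Da,Be}. Our task is to control this picture at every coupling, precisely enough to isolate a single term of the dual sum.

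Section {\bf 2} defines the model, and section {\bf 3} the curves and the set $\cA$. Section {\bf 4} solves the limit shape problem. Section {\bf 5} determines the size of $\cA$ and compares the solution with known cases. Section {\bf 6} lists what remains open. Three lemmas on the Calogero-Moser flow are proved in the Appendix.

\section{Profiles and complex measures}

Fix $N\ge1$ and $m\in\BC^\times$, and let $\hbar>0$. We write
\[
e(z)=e^{2\pi\ii z},\quad g=\frac m{2\pi\ii},\quad a_{ij}=a_i-a_j,\quad a^2=\sum a_j^2,\quad K(k)=\frac{k^2}{k^2-m^2}.
\]
The vectors $\mathsf e_j$ form the standard basis, and $\one=\sum\mathsf e_j$. We always assume
\beq
\im a\in\cY=\{y\in\BR^N:\ y_i-y_j\ne0,\pm\im m\ \text{ for }i\ne j\},
\eeq
and all estimates are locally uniform in $\im a$.

The weight of an $N$-tuple of partitions $\lambda=(\lambda^{(1)},\dots,\lambda^{(N)})$ is
\beq\label{mu}
\mu_a[\lambda]=\qe^{|\lambda|}\prod_{i,j=1}^N\ \prod_{(r,s)\in\lambda^{(i)}}
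K\Big(a_{ij}+\hbar\big(\lambda^{(i)}_r-s+\lambda^{(j)t}_s-r+1\big)\Big)^{-1}.
\eeq
We put $Z^{\rm inst}=\sum_\lambda\mu_a[\lambda]$ and $\langle\cO\rangle_a=\sum_\lambda\cO[\lambda]\mu_a[\lambda]/Z^{\rm inst}$. Encode $\lambda$ by the set $S$ of \emph{particles} $k=a_j+\hbar(\lambda_r^{(j)}-r+\frac12)$, $r\ge1$, and let $k^0$ be the position of $k$ for empty $\lambda$. The other standard form of the weight \cite{NO} is
\beq\label{pair}
\mu_a[\lambda]=\qe^{|\lambda|}\prod_{\{k,l\}\subset S}\frac{K(k-l)}{K(k^0-l^0)} .
\eeq

The profile is recorded by the ${\bf Y}$-observable
\beq
{\bf Y}(x)=\prod_j\frac{\prod_{\square\in\partial_+\lambda^{(j)}}(x-a_j-\hbar c_\square)}{\prod_{\square\in\partial_-\lambda^{(j)}}(x-a_j-\hbar c_\square)}
=x^N\exp\Big(-\sum_{l\ge1}\frac{\bp_l}{l\,x^l}\Big).
\eeq
Here $\partial_\pm$ are the addable and removable boxes, and $c_{(r,s)}=s-r$. The $\bp_l$ are the moments of $\frac12f''$, where $f$ is the profile. For instance $\bp_0=N$ and $\bp_2=a^2+2\hbar^2|\lambda|$. An \emph{observable} $\cO$ is a polynomial in the $\bp_l$.

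The relative hook length in \eqref{mu} is strictly monotone along rows and columns, and a diagram with $n$ boxes is covered by $2\sqrt n$ rows and columns. Hence
\[
|\mu_a[\lambda]|\le|\qe|^{|\lambda|}C_\hbar^{\sqrt{|\lambda|}}
\]
uniformly in $\re a$ (cf.\ \cite{LF}), and all our sums converge. The factors with $i\ne j$ are also bounded uniformly in $\hbar$. The identity $\sum q^{|\lambda|}\prod(1+t/h_\square^2)=\prod(1-q^n)^{-1-t}$ of \cite{NO} then gives
\beq\label{crude}
\hbar^2\log|Z^{\rm inst}|\le C|\qe|\qquad(\hbar\le1,\ |\qe|\le 1/C),
\eeq
again uniformly in $\re a$.

The full partition function involves the Barnes function $G$:
\beq
\cZ(a,\tau)=e\Big(\frac{\tau a^2}{2\hbar^2}\Big)Z^{\rm loop}Z^{\rm inst},\qquad
Z^{\rm loop}=\prod_{i\ne j}\hbar^{\frac{m^2}{2\hbar^2}}\,\frac{G(1+(a_{ij}+m)/\hbar)}{G(1+a_{ij}/\hbar)} .
\eeq
Let $\gamma(x)=\frac12x^2\log x-\frac34x^2$, with the principal logarithm. Stirling's expansion gives, locally uniformly,
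\beq\label{loop}
\hbar^2\log Z^{\rm loop}=2\pi\ii\cF^{\rm loop}+O(\hbar),\qquad
2\pi\ii\cF^{\rm loop}=\sum_{i\ne j}\big(\gamma(a_{ij}+m)-\gamma(a_{ij})\big).
\eeq
The functional equation of $G$ gives
\beq\label{ratio}
r_j(a):=\frac{Z^{\rm loop}(a+\hbar\mathsf e_j)}{Z^{\rm loop}(a)}
=\prod_{l\ne j}\frac{\sin(\pi(a_{jl}-m)/\hbar)}{\sin(\pi a_{jl}/\hbar)}\prod_{n\ge1}K(a_{jl}+n\hbar).
\eeq
So $\log|r_j|=O(1/\hbar)$ uniformly in $\re a$, and
\beq\label{lip}
\hbar^2\log|Z^{\rm loop}(a)|=-2\pi\im\cF^{\rm loop}(\ii\im a)+O(\hbar+|\re a|).
\eeq

\section{Non-abelian generalization of the elliptic curve}

Let $R(x)=x^N-u_1x^{N-1}+u_2x^{N-2}-\cdots$. The Seiberg-Witten curve $\Sigma(\tau,u)$ \cite{DW}, in the form found in \cite{DP}, is
\beq\label{curve}
\sum_{n\in\BZ}(-z)^n\qe^{\frac{n^2-n}2}R(x+nm)=0,\qquad (x,z)\sim(x+m,\qe z).
\eeq
It is completed by the point $(\infty,1)$ and has genus $N$ when smooth. Let $\cB\subset\BH\times\BC^N$ be the set of smooth curves. Its complement is an analytic set, which by Bertini's theorem contains no slice $\tau={\rm const}$.

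The branch $z(x)=1-Nm/x+\cdots$ at infinity defines a formal series $Y$ by
\beq\label{shape}
\frac{Y(x)}{Y(x+m)}=z(x),\qquad Y(x)=x^N\exp\Big(-\sum_{l\ge1}\frac{p_l(\tau,u)}{l\,x^l}\Big).
\eeq
This is the candidate limit shape. We write $\cO(\tau,u)$ for the value of an observable at $\bp_l=p_l(\tau,u)$. Expanding \eqref{curve}, one finds
\beq\label{H}
H:=\tfrac12p_2=\tfrac12u_1^2-u_2-Nm^2\sum_{n\ge1}\frac{n\qe^n}{1-\qe^n},
\eeq
where $u_2=0$ if $N=1$.

Suppose the imaginary parts of the roots of $R$ lie in $\cY$ and $\qe$ is small. Then $\Sigma$ is smooth, and over $|z|=|\qe|^{1/2}$ it has $N$ sheets $x_j(z)$ close to these roots. The periods
\beq\label{Aper}
a_j=\oint_{|z|=|\qe|^{1/2}}x_j(z)\frac{dz}{2\pi\ii z}
\eeq
determine $u$ as a holomorphic function of $(a,\qe)$. Define
\beq
\cF=\tfrac12\tau a^2+\cF^{\rm loop}+\cF^{\rm inst},\qquad \partial_\tau\cF=H,\qquad\cF^{\rm inst}|_{\qe=0}=0,\qquad a_D=\partial_a\cF .
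\eeq
By \cite[Eqs.\ (1.6), (1.7)]{DP} this is the Seiberg-Witten prepotential. That is, $\partial_a^2\cF$ is the period matrix of $\Sigma$, up to a constant real matrix which depends on the branches of the logarithms. Therefore $a,a_D,\cF$ continue along every path in $\cB$, the $(a,\tau)$ remain local coordinates, and $\im\partial_a^2\cF>0$. In particular,
\beq
y=\im a,\qquad \xi=\im a_D,\qquad\tau
\eeq
are real local coordinates on $\cB$.

Let $y\in\cY$ and $\xi\in\BR^N$. For bounded $\re\tau$ and large $\im\tau$, there is a unique $a$ with $|\re a|<1$ and these values of $y,\xi$. It has $\re a=O(1/\im\tau)$. Call $(y,\xi,\tau)$ \emph{regular} if this solution continues inside $\cB$, with $y$ and $\xi$ fixed, down the vertical ray from $\tau+\ii\infty$ to $\tau$. The regular triples form an open set $\cG$, on which $u,a,a_D,\cF$ are single-valued. We define
\beq
\cA=\text{the image of the local diffeomorphism }\ \cG\ni(y,\xi,\tau)\mapsto(a,\tau).
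\eeq
We shall also use the Legendre transform
\beq\label{hesse}
\cH=\xi\cdot\re a-\im\cF,\qquad d\cH=\re a\cdot d\xi-\re a_D\cdot dy-\im(H\,d\tau).
\eeq
Its Hessian in $\xi$ is $(\im\partial_a^2\cF)^{-1}>0$.

\section{Solving for limit shape at complex coupling}

\subsection{The dual ensemble}
In \cite{GN} a $\theta$-transform is applied in the variable $x$. We apply one in $a$, which produces the dual partition function of \cite{NO}. For $\sigma,\eta\in\BC^N$ with $\hbar\im\sigma\in\cY$, put
\beq\label{Theta}
\Theta(w)=\Theta(w;\sigma,\eta,\tau)=\sum_{n\in\sigma+\BZ^N}e\big(-n\cdot(\eta+w\one)\big)\,\cZ(\hbar n,\tau).
\eeq
Let $\Theta[\cO]$ be the same sum with $\cO$ inserted, and let $\langle\cO\rangle_w=\Theta[\cO](w)/\Theta(w)$.

The sum runs over all particle configurations $S$ on the $N$ lattices $\hbar(\sigma_j+\frac12+\BZ)$ which are full far to the left and empty far to the right. Shifting $n$ by $\one$ gives
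\beq\label{shift}
\Theta(w+\tau)=e(-\one\cdot\eta-Nw-N\tau/2)\,\Theta(w),\qquad
\langle\cO(S)\rangle_{w+\tau}=\langle\cO(S+\hbar)\rangle_w .
\eeq
Also $\Theta(w+1)=e(-\one\cdot\sigma)\Theta(w)$, and $\langle\cO\rangle_w$ is $1$-periodic. With $\theta(z)=\sum(-z)^n\qe^{(n^2-n)/2}$ it follows that
\beq\label{prod}
\Theta(w)=\mathsf c\;e(-\beta w)\,\vartheta(w),\qquad\vartheta(w)=\prod_{j=1}^N\theta\big(e(w-w_j)\big),\qquad\beta\in\one\cdot\sigma+\BZ .
\eeq

We now turn on higher times. Define $I_l$ by
\beq\label{I}
\sum_{l\ge0}I_l\frac{s^l}{l!}=\frac{\sinh(ms/2)}{\sinh(\hbar s/2)}\sum_{l\ge0}\bp_l\frac{s^l}{l!}=2\sinh(ms/2)\sum_{k\in S}e^{sk}.
\eeq
Adding a particle $k$ to $S$ adds $(k+\frac m2)^l-(k-\frac m2)^l$ to $I_l$. By \eqref{pair} and \eqref{ratio}, it multiplies the weight by
\[
C_j\,e(\tau k/\hbar-w)\prod_{k'\in S}K(k-k'),
\]
where $C_j$ depends on $k$ only through its lattice, and not on $S,w,\tau$.

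Insert $\exp\sum_{l\ge1}t_lI_l$, with formal $t_l$, and first sum over those $S$ which agree with a fixed $S_0$ outside a fixed finite set. Up to the exponential of a linear function, the result is the soliton tau function of the KP hierarchy \cite{MJD}. The solitons have momenta $k\pm\frac m2$, interchanged when $k\in S_0$. Exhausting the lattices, we see that $\Theta({\bf t})$ is a KP tau function. The case $m\in\hbar\BZ$ follows by continuity.

We write $\partial_l=\partial/\partial t_l$ and evaluate at ${\bf t}=0$. Up to an irrelevant additive constant in $I_2$,
\[
\partial_1=-g\partial_w,\qquad\partial_2=2g\hbar\,\partial_\tau .
\]
We use two standard consequences of the hierarchy \cite{MJD}. The first is the KP equation for $F=\log\Theta$,
\beq\label{KP}
3\partial_2^2F+\partial_1^4F+6(\partial_1^2F)^2=4\partial_1\partial_3F .
\eeq
For the second, put
\beq
\phi=\Big\langle\exp\Big(-\sum_{l\ge1}\frac{I_l}{l\,k^l}\Big)\Big\rangle_w,\qquad
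\chi=\partial_1\log\phi=\sum_{l\ge1}\chi_lk^{-l},\qquad\chi_1=-\partial_1^2F .
\eeq
The wave function $\psi=e^{\sum t_lk^l}\phi$ obeys $\partial_l\psi=B_l\psi$. Here $B_l$ is a differential operator in $t_1$, whose coefficients are universal polynomials in the $\partial_1^i\chi_j$. For $l=2$ this reads
\beq\label{heat}
\partial_2\phi=2k\,\partial_1\phi+\partial_1^2\phi-2\chi_1\phi .
\eeq

\subsection{Motion of the zeros}
Let
\[
V(w)=-\partial_w^2\log\theta(e(w))=\sum_{n\in\BZ}\frac{\pi^2}{\sin^2\pi(w+n\tau)} .
\]
When the zeros $w_j$ are simple, the residues of \eqref{KP} give
\beq\label{CM}
\hbar\frac{dw_j}{d\tau}=v_j,\qquad\hbar\frac{dv_j}{d\tau}=g^2\sum_{l\ne j}V'(w_j-w_l).
\eeq
On $\tau$-intervals of length $O(\hbar)$ this is nearly the elliptic Calogero-Moser system. Let $\theta_1$ be the odd Jacobi theta function with periods $1,\tau$. The Lax matrix of that system is
\beq\label{lax}
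L_{jj}(\zeta)=v_j+g\frac{\theta_1'(\zeta)}{\theta_1(\zeta)},\quad L_{jl}(\zeta)=g\Psi(w_j-w_l,\zeta),\quad
\Psi(w,\zeta)=\frac{\theta_1'(0)\theta_1(w+\zeta)}{\theta_1(w)\theta_1(\zeta)} .
\eeq
One has (cf.\ \cite{DP})
\beq\label{det}
\det(k-L(\zeta))=\frac{\theta_1(\zeta-g\partial_k)}{\theta_1(\zeta)}R(k),\qquad
R(k)=e^{g^2\sum_{i<j}V(w_i-w_j)\partial_{v_i}\partial_{v_j}}\prod_j(k-v_j).
\eeq
To check this, take the constant term in all $\epsilon_i$ of Frobenius' product formula for the principal minors of $\Psi(w_i-w_j+\epsilon_i,\zeta)$. Thus the spectral curve is \eqref{curve}, with $x=k-\frac m2$ and $z=e(-\zeta)$, and the Hamiltonian is \eqref{H}.

We use Krichever's theorem \cite{Kr} (see also \cite{DW}) in the following form. The coefficients $u_1,\dots,u_N$ Poisson commute. If $\Sigma(\tau,u)$ is smooth, their level set is a Zariski open subset of its Jacobian, and their Hamiltonian fields form a basis of the invariant vector fields.

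The following two lemmas are proved in the Appendix. The first allows the zeros to collide. We put $E_\tau=\BC/(\BZ+\tau\BZ)$.

\begin{lemma}\label{phase}
There is a holomorphic family $\cP$ of connected symplectic manifolds $\cP_{\tau,\hbar}\to{\rm Sym}^NE_\tau$, for $(\tau,\hbar)\in\BH\times\BC$, with the following properties.
\begin{enumerate}
\item Over distinct points, $\cP_{\tau,\hbar}$ is the space of $(w,v)$, modulo permutations and $(w_j,v_j)\sim(w_j+1,v_j)\sim(w_j+\tau,v_j+\hbar)$.
\item The vector field ${\bf v}=\hbar\partial_\tau+X_H$ of \eqref{CM} is holomorphic on $\cP$.
\item On $\cP_0=\{\hbar=0\}$ the map $(\tau,u)$ is holomorphic and proper. Over $\cB$, the closures of Krichever's level sets form a holomorphic family of complex tori $A(\tau,u)$, open in $\cP_0$.
\end{enumerate}
\end{lemma}

From now on, \emph{uniformly} means uniformly over all $(\sigma,\eta,\tau)$ for which
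\beq\label{range}
(y,\xi,\tau):=(\hbar\im\sigma,\ \hbar\im\eta,\ \tau)
\eeq
lies in a given compact subset of $\cG$. We write $u=u(y,\xi,\tau)$.

\begin{lemma}\label{transport}
Uniformly for small $\hbar$, the following holds. The factor $\mathsf c$ in \eqref{prod} is nonzero. The zeros of $\Theta$ come from a solution $\Phi(\sigma,\eta,\tau)\in\cP_{\tau,\hbar}$ of \eqref{CM}. This solution is holomorphic in all its arguments, lies within $O(\hbar)$ of $A(\tau,u)$, and has bounded derivatives in $(\sigma,\eta)$. Every subsequential limit, as $\hbar\to0$, of the maps
\[
(\sigma',\eta')\mapsto\Phi(\sigma+\sigma',\eta+\eta',\tau)
\]
is an affine surjection $\Phi_0$ from $\BC^{2N}$ onto the limiting torus.
\end{lemma}

\subsection{Limit shape of the dual ensemble}
Introduce the norm
\[
\|\Theta\|^2=\int_0^1|\Theta(w)|^2e^{-4\pi\im\sigma\cdot(\re\eta+w\one)}dw ,
\]
which is $\BZ^{2N}$-periodic in $(\sigma,\eta)$. We claim that for every observable, uniformly,
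\beq\label{dual}
\big\|\Theta[\cO]-\cO(\tau,u)\,\Theta\big\|=o\big(\|\Theta\|\big).
\eeq
It suffices to consider a sequence $\hbar\to0$ along which \eqref{range} and $\Phi$ converge. Replace $\tau$ by $\tau+\hbar s$, so that $\partial_2=2g\partial_s$. Let $D\subset\BC$ be the complement of the limiting zeros at $s=0$. Call a sequence of holomorphic functions of $(w,s)$ \emph{bounded} if each compact subset of $D\times\{0\}$ has a fixed neighborhood on which it is bounded. By Cauchy's estimates, $\partial_1$ and $\partial_2$ preserve this property.

\emph{Factorization.} The function $\chi_1=g^2\sum V(w-w_j)$ is bounded. Eq.\ \eqref{heat} gives
\[
2\partial_1\chi_{l+1}=\partial_2\chi_l-\partial_1\Big(\partial_1\chi_l+\sum_{i+j=l}\chi_i\chi_j\Big).
\]
Moreover $\chi_{l+1}$ is the derivative of a periodic function, so it has mean zero on horizontal lines. By induction all $\chi_l$ are bounded. Hence so are the coefficients of $\partial_l\log\phi=B_l\psi/\psi-k^l$ and all their derivatives in the times.

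The coefficient of $k^{-j}$ in $\log\phi$ is $-\partial_jF/j$, plus derivatives of $F$ of order at least two in $t_1,\dots,t_{j-1}$. Induction on $j$ shows that all derivatives of $F$ of order at least two are bounded. These derivatives are the joint cumulants of the $I_l$.

For the means we use \eqref{shift}:
\beq\label{means}
\langle I_l\rangle_{w+\tau}-\langle I_l\rangle_w=\sum_{j<l}\binom lj\hbar^{l-j}\langle I_j\rangle_w .
\eeq
The left side is an integral of $\partial_1\partial_lF$, so it is bounded. By induction, each $\hbar\langle I_j\rangle_w$ is bounded. Along a subsequence it tends to a limit $J_j$, which is constant because its derivatives are $O(\hbar)$. The higher cumulants of the $\hbar I_j$ tend to zero. Since $m\ne0$, we can invert \eqref{I}. We obtain numbers $p_l^\infty$ such that $\langle\cO\rangle_w\to\cO(p^\infty)$ on $D$, for every $\cO$.

\emph{Identification.} Assume first that the limiting zeros are distinct. Let $Y^\infty$ be the series built from $p^\infty$ as in \eqref{shape}. Under $w\mapsto w+\tau$ the cumulants of order at least two change by $O(\hbar)$. So \eqref{means} and \eqref{I} give
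\[
\frac{\phi(w+\tau)}{\phi(w)}\longrightarrow\exp\Big(-\sum_{l\ge1}J_{l-1}k^{-l}\Big)=\frac{Y^\infty(k-\frac m2)}{Y^\infty(k+\frac m2)}=:e(-\zeta(k)),\qquad\zeta(k)=\frac{Ng}k+\cdots .
\]
Divide $\phi$ by its value at one point of $D\times\{0\}$. Its coefficients become bounded, and their products with $\vartheta$ are entire in $w$. A subsequence therefore converges to a series $\phi^\infty=1+O(1/k)$ with at most simple poles at the $w_j$. It solves \eqref{heat}, and at $s=0$ it has multipliers $1$ and $e(-\zeta(k))$.

A series with these multipliers and entire coefficients must vanish. Indeed, its leading coefficient is a constant $C$. The next coefficient is entire with additive periods $0$ and $-NmC$, which forces $C=0$. Consequently $\phi^\infty=\sum c_j\Psi(w-w_j,\zeta(k))$ at $s=0$, with $c\ne0$.

The double poles in \eqref{heat} now give $L(\zeta(k))c=kc$. By \eqref{det}, $e(-\zeta(k))$ is the branch of the curve at infinity, which is unique by the implicit function theorem. Thus $p^\infty_l$ is the limit of $p_l(\tau,u)$.

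In general, consider the entire functions $(\langle\cO\rangle_w-\cO(\tau,u))\,\vartheta(w)$ at the parameters $(\sigma+\sigma',\eta+\eta')$. Here $(\sigma',\eta')$ is small, and $u$ is held at its value for $\sigma'=\eta'=0$. The factorization step applies to every sequence, so by the maximum principle these functions form a normal family. Every limit vanishes for those $(\sigma',\eta')$ at which $\Phi_0$ has distinct zeros. Such points are dense, because $\Phi_0$ is an affine surjection. This proves \eqref{dual}.

\subsection{Free energy of the dual ensemble}
Let $\Lambda=\log\|\Theta\|$, and let $\bar\Lambda$ be its average over $(\re\sigma,\re\eta)\in\BR^{2N}/\BZ^{2N}$. We claim that, uniformly,
\beq\label{free}
\hbar^2\Lambda\to2\pi\cH,\qquad\Lambda-\bar\Lambda=O(1),\qquad\nabla^2_{(\im\sigma,\im\eta)}\bar\Lambda=O(1).
\eeq
We have $\hbar^2\partial_\tau\Theta=\pi\ii\,\Theta[\bp_2]$. By \eqref{dual} and \eqref{hesse}, the $\tau$-gradient of $\hbar^2\Lambda-2\pi\cH$ tends to zero. Up to $o(1)$, we may therefore evaluate this difference at any $\tau'$ with $\im\tau'=T$ and $|\re(\tau'-\tau)|\le1$, where $T$ is large and fixed. At such a point
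\[
\cH=\tfrac12Ty^2-\im\cF^{\rm loop}(\ii y)+O(1/T).
\]
Summing \eqref{Theta} by means of \eqref{crude} and \eqref{lip} gives $\hbar^2\Lambda\le2\pi\cH+O(1/T)+o(1)$.

For the converse we use Parseval's identity
\beq\label{pars}
\int_{[0,1]^N}\|\Theta\|^2\,d\re\eta=\sum_{n}e^{4\pi\re n\cdot\im\eta}\,|\cZ(\hbar n,\tau)|^2 .
\eeq
Keep one term with $\re n$ bounded. By the maximum principle in $\qe$, we can choose $\re\tau'$ so that $|Z^{\rm inst}|\ge1$ in this term. Letting $T\to\infty$, we get $\hbar^2\max_{\re\eta}\Lambda\to2\pi\cH$.

By \eqref{prod}, locally
\[
\Lambda=\log|\mathsf c|-2\pi\im\sigma\cdot\re\eta+\log\|\vartheta\|_{L^2(0,1)} .
\]
The first term is pluriharmonic, and the last is a smooth function of $\Phi$. By Lemma \ref{transport}, the Levi form of $\Lambda$ in $(\sigma,\eta)$ is bounded. Averaging it proves the third claim in \eqref{free}.

Now regard $\Lambda$ as a function on the product of the real torus with a ball of radius of order $1/\hbar$. It has bounded Laplacian and is at most $C\hbar^{-2}$. On each torus it is somewhere at least $-C\hbar^{-2}$. Harnack's inequality gives $|\Lambda|\le C'\hbar^{-2}$. On functions with zero mean along the tori, the Green function of $(\BR/\BZ)^{2N}\times\BR^{2N}$ is integrable, and it decays exponentially together with its gradient. Applying it to a cutoff of $\Lambda-\bar\Lambda$ gives
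\[
|\Lambda-\bar\Lambda|\le C+C\hbar^{-2}e^{-c/\hbar}.
\]
This is the second claim, and the first follows.

\subsection{Undoing the transform}
Let $(a^*,\tau^*)$ be the image of $(y^*,\xi^*,\tau^*)\in\cG$. Take any sequence $\hbar\to0$, $(a,\tau)\to(a^*,\tau^*)$, and put $\sigma=a/\hbar$. We choose $\eta$ so that
\beq\label{tune}
\frac{\partial\bar\Lambda}{\partial\im\eta}=2\pi\re\sigma,\qquad\frac{\partial\bar\Lambda}{\partial\im\sigma}=-2\pi\re\eta,\qquad\hbar\im\eta\to\xi^* .
\eeq
This is possible because $\cH-\xi\cdot\re a^*$ has a strict local minimum at $\xi^*$. By \eqref{free}, we can take $\im\eta$ to be a local minimizer of $\bar\Lambda-2\pi\re\sigma\cdot\im\eta$. The second equation then defines $\re\eta$.

Put $M=\exp(-\bar\Lambda-2\pi\im\sigma\cdot\re\eta)$, evaluated at this point, and set
\beq
f_\hbar(\sigma',\eta')=M\,e(\sigma\cdot\eta')\,\Theta(0;\sigma+\sigma',\eta+\eta',\tau)=\sum_{n\in\sigma'+\BZ^N}e(-n\cdot\eta')\,\mathsf z_\hbar(n).
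\eeq
The coefficients are
\beq\label{coef}
\mathsf z_\hbar(n)=M\,e(-(\sigma+n)\cdot\eta)\,\cZ(a+\hbar n,\tau)=\int_{[0,1]^N}e(n\cdot\eta')f_\hbar(n,\eta')\,d\eta' .
\eeq
The choice \eqref{tune} cancels the linear terms in $\log|f_\hbar|$. So \eqref{free} gives
\[
\Big|\log\int_0^1|f_\hbar(\sigma',\eta'+w\one)|^2dw\Big|\le C\big(1+|\sigma'|^2+|\eta'|^2\big)
\]
on balls of radius of order $1/\hbar$. Along a subsequence, $f_\hbar$ tends to an entire function $f$ of order at most two, and $\mathsf z_\hbar$ tends to an entire function $\mathsf z\not\equiv0$. On no line in the direction $(0,\one)$ does $f$ vanish identically. By Hurwitz's theorem, its zeros on the line through $(\sigma',\eta')$ are those of $\Phi_0(\sigma',\eta')$.

Let $(\alpha,\alpha')$ lie in the kernel of the linear part of $\Phi_0$, which has dimension $N$. Translation by $s(\alpha,\alpha')$ preserves the zeros of $f$ on all these lines. The ratio of the translate to $f$ is therefore entire, zero-free and of finite order in $(\sigma',\eta',s)$. Hence it is the exponential of a polynomial. Differentiating in $s$, we get
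\[
(\alpha\cdot\partial_{\sigma'}+\alpha'\cdot\partial_{\eta'})f=Qf
\]
with a polynomial $Q$. The function $f$ is periodic in $\sigma'$, and $f(\sigma',\eta'+\mathsf e_j)=e(-\sigma_j')f$. This forces $Q=C-2\pi\ii\,\alpha\cdot\eta'$. In terms of the coefficients,
\beq\label{ode}
\alpha\cdot\partial\,\mathsf z(n)=(C+2\pi\ii\,\alpha'\cdot n)\,\mathsf z(n),\qquad n\in\BC^N .
\eeq
If $\alpha=0$, this gives $\alpha'=0$. Hence every $\alpha\in\BC^N$ occurs. By \eqref{ode}, a zero of $\mathsf z$ would then spread along every line through it. So $\mathsf z$ \emph{has no zeros}.

In particular $\mathsf z(0)\ne0$. By \eqref{coef}, $\cZ(a,\tau)\ne0$ for small $\hbar$, and
\[
\hbar^2\log|\cZ(a,\tau)|=\hbar^2\big(\bar\Lambda-2\pi\re\sigma\cdot\im\eta\big)+O(\hbar^2)\longrightarrow2\pi(\cH-\xi^*\cdot\re a^*)=-2\pi\im\cF .
\]
Inserting $\cO$ into \eqref{coef} and using \eqref{dual} gives $\mathsf z_\hbar(0)\langle\cO\rangle_a\to\mathsf z(0)\,\cO(\tau^*,u^*)$.

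The sequence was arbitrary, so these limits are locally uniform. Since $\log|\cZ|$ is pluriharmonic, its derivatives converge too. They recover $\xi^*$ from $(a^*,\tau^*)$, so the map $\cG\to\cA$ is injective. We have proved the following theorem.

\begin{theorem}\label{main}
Let $N\ge1$ and $m\in\BC^\times$. The map $\cG\to\cA$ is a diffeomorphism, so each $(a,\tau)\in\cA$ determines a smooth curve $\Sigma(\tau,u)$ and a branch of $\cF$. On every compact subset of $\cA$, the function $Z^{\rm inst}$ has no zeros for small $\hbar$. Uniformly on that subset, as $\hbar\to0$,
\[
\hbar^2\log|\cZ|\to\re(2\pi\ii\cF),\qquad\hbar^2\,d\log\cZ\to2\pi\ii\,d\cF ,
\]
and for all $l_1,\dots,l_r$,
\[
\langle\bp_{l_1}\cdots\bp_{l_r}\rangle_a\to p_{l_1}(\tau,u)\cdots p_{l_r}(\tau,u).
\]
The limit shape is given by \eqref{curve} and \eqref{shape}.
\end{theorem}

\section{Limits and asymptotics}

\subsection{Reaching every coupling}
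It remains to see how far $\cA$ extends. Fix a compact vertical segment $\tau=\tau_0-\ii s$ in $\BH$, and put $\|u\|=\max|u_l|^{1/l}$. The last lemma of the Appendix describes the motion of the curve along this segment.

\begin{lemma}\label{slow}
The paths of constant $(y,\xi)$ over the segment solve an equation $du/ds=\mathsf G(\tau,u)$ on $\cB$, with the following properties.
\begin{enumerate}
\item $|\mathsf G_l|\le C(1+\|u\|)^l$.
\item The flow preserves the measures $\nu_\tau$ obtained by pushing the Liouville volume forward from the tori $A(\tau,u)$ to $u$.
\item Over any compact set of $u\in\BC^N$ there is a smooth vector field ${\bf w}$ on $\cP_0|_{\rm segment}$ such that the derivative of any function $F(\tau,u)$ along the flow is the Haar average of ${\bf w}F$ over $A(\tau,u)$.
\end{enumerate}
\end{lemma}

Take a compact set of $(y,\xi)$ with $y\in\cY$, and start the segment at weak coupling. By (1), the trajectories stay in a compact set $\mathsf K\subset\BC^N$. So a trajectory can stop only by running into a singular curve.

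After subdividing the segment, Cartan's theorems provide a holomorphic function $\delta(\tau,u)$ which vanishes outside $\cB$, and does not vanish identically for any $\tau$ on the segment. On the real-analytic manifold $\cP_0|_{\rm segment}$, its zero set has real codimension two. By \cite[Theorem 1.1]{SZ}, if the zero set of a real-analytic function has codimension at least two, then the logarithm of its modulus has a locally integrable gradient. We apply this to $|\delta|^2$. Using (2), (3) and the properness of $u$, we obtain
\[
\int d\nu_{\tau_0}\int\Big|\frac d{ds}\log|\delta|\Big|\,ds\ \le\ \int ds\int_{u^{-1}(\mathsf K)}\big|{\bf w}\log|\delta|\big|\,d{\rm vol}\ <\ \infty .
\]
The inner integral on the left runs over the lifetime of the trajectory. So $\log|\delta|$ stays bounded along almost every trajectory, and such a trajectory reaches the end of the segment. This proves the first statement below. The second follows from \eqref{pars}, \eqref{free} and Theorem \ref{main}.

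\begin{theorem}\label{large}
For every $\tau\in\BH$, the triple $(y,\xi,\tau)$ is regular for all $(y,\xi)$ in an open set of full measure in $\BR^{2N}$. For every $a$ with $y=\im a\in\cY$,
\beq\label{env}
\limsup_{\hbar\to0}\hbar^2\log|\cZ(a,\tau)|\le2\pi\inf_{\xi:\ (y,\xi,\tau)\in\cG}\big(\cH(y,\xi,\tau)-\xi\cdot\re a\big),
\eeq
with equality when $(a,\tau)\in\cA$.
\end{theorem}

{\bf Remark.} Fix any $\tau$. For almost every $y$, almost every $\xi$ is regular. After adding $2\pi\xi\cdot\re a$, the two sides of \eqref{env} then have the same supremum over $\re a$, for a dense set of $\xi$. Hence the right side is the closed concave envelope of the left side. A supporting hyperplane with regular $\xi$ touches this envelope at a single point, and that point lies in $\cA$. Parameters outside $\cA$ can thus dominate only for a null set of chemical potentials $\xi$.

\subsection{The abelian case and weak coupling}
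For $N=1$ we have $\cA=\BC\times\BH$ and $R=x-a$. Eq.\ \eqref{curve} becomes
\[
x=a-m\,z\,\partial_z\log\theta(z),\qquad z=Y(x)/Y(x+m).
\]
This is the elliptic limit shape of \cite{GN}, now for complex $m$ and $\qe$.

For any $N$ and $\im a\in\cY$, the pair $(a,\tau)$ lies in $\cA$ once $\im\tau$ is large, because $\re a$ stays bounded up the ray. The limit is then the sum of the instanton series of \cite{DP,NO}. For example, when $N=2$,
\[
2\pi\ii\cF^{\rm inst}=-2m^2\big(1-m^2/a_{12}^2\big)\qe+O(\qe^2),
\]
in agreement with the one-box terms of \eqref{mu}.

\section{Conclusions and future directions}

We have shown that the complex measure \eqref{mu} has the Seiberg-Witten limit shape on a domain which reaches every coupling. The role of positivity is taken over by the compactness of the Liouville tori.

Several questions remain. Outside $\cA$ we have only the bound \eqref{env}. We expect that it gives the limit in $L^1_{\rm loc}$, and that the zeros of $Z^{\rm inst}$ accumulate on the flat pieces of the envelope. We also expect that almost every smooth curve \eqref{curve} occurs in Theorem \ref{main}. Neither statement is proved here. The hyperplanes $\im a\notin\cY$, which for $N\ge2$ include real $a$, need a separate treatment. Finally, the KP hierarchy is tied to $\varepsilon_1=-\varepsilon_2$, and we do not know what replaces it for the Jack deformation.

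\section{Appendix. Proofs of the lemmas}

\subsection{The phase space}
Let $\mathcal C_N$ be the space of pairs of $N\times N$ matrices with ${\rm rk}([X,P]+g)=1$, modulo conjugation. We use the following results of Wilson \cite{Wi}.
\begin{itemize}
\item $\mathcal C_N$ is a smooth connected affine symplectic variety.
\item Where $X$ has simple spectrum, $X={\rm diag}(w_j)$, $P_{jj}=v_j$ and $P_{jl}=g/(w_j-w_l)$. The symplectic form is $\sum dv_j\wedge dw_j$.
\item Where the spectrum of $X$ splits into disjoint clusters, $\mathcal C_N$ is the product of the spaces of the clusters, compatibly with these coordinates.
\end{itemize}

Let $U\subset\BC$ be a bounded open set whose closure embeds in $E_\tau$, for all $\tau$ in a disc. A \emph{chart} of $\cP$ is $\{{\rm spec}\,X\subset U\}\times\{(\tau,\hbar)\}$. We glue the charts by the maps $(X,P)\mapsto(X+n+n'\tau,P+n'\hbar)$, applied to each cluster. This gives (1) of Lemma \ref{phase}.

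Consider polynomials in traces of words in $X,P$, with coefficients holomorphic in $\tau$ and in the unordered spectrum of $X$. Say that such a function has \emph{degree} at most $d$ if its total degree in $P$ is at most $d$. Let $\varrho$ be the spectral radius of $P$. We claim that such a function satisfies
\beq\label{deg}
|f|\le C(1+\varrho)^d,
\eeq
locally uniformly in $\tau$ and ${\rm spec}\,X$.

To see this, let $g$ vary too, and consider the cone ${\rm rk}([X,P]+g)\le1$. If $g=0$ and $X,P$ are nilpotent, they are simultaneously triangularizable \cite{Gu}, so all traces of words vanish. By Hilbert's theorem on null cones, all traces of words are integral over the ring generated by $g$ and the coefficients of the two characteristic polynomials. They are thus bounded when these are. Applying this to $(X,P/(1+\varrho),g/(1+\varrho))$ gives \eqref{deg}.

Write $V(w)=w^{-2}+V_0(w)$. By \eqref{det} and its rational limit,
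\[
R(k)=\exp\Big(\frac{g^2}2\sum_{i,j}V_0(w_i-w_j)\,\partial_{v_i}\partial_{v_j}\Big)\det(k-P).
\]
The terms $i=j$ act by zero, since all functions involved are affine in each $v_i$. Hermite interpolation on ${\rm spec}\,X$ writes the exponent as a quadratic form, with holomorphic coefficients, in the vector fields $\sum_iw_i^r\partial_{v_i}$. These fields generate the flows $P\mapsto P+sX^r$, so they lower the degree by one. Hence $u_l$ is holomorphic in the chart, and differs from ${\rm tr}\wedge^lP$ by a function of degree at most $l-2$. With \eqref{deg} this yields
\beq\label{proper}
\varrho\le C(1+\|u\|).
\eeq

So $X_H$ is holomorphic in each chart. Eq.\ \eqref{CM} is invariant under the gluing maps, which proves (2). At $\hbar=0$ the functions $u$ of different charts agree, and \eqref{deg}, \eqref{proper} show that $(\tau,u)$ is proper. Their Hamiltonian flows are therefore complete. By Krichever's theorem and analytic continuation, the orbit containing a level set over $\cB$ is a compact torus of regular points. It is thus a connected component of the fiber. This proves (3), and Lemma \ref{phase}. $\blacksquare$

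\subsection{Averaging}\label{avg}
Work near the tori over a small ball in $\cB$. Let $u^\alpha$ be the function $u$ in the chart $\alpha$. Then
\[
u^\alpha-u^{\alpha'}=\hbar\,h_{\alpha\alpha'},\qquad{\bf v}u^\alpha=\hbar\,\partial_\tau u^\alpha ,
\]
with $h_{\alpha\alpha'}$ holomorphic. At $\hbar=0$ this gives $\partial_\tau u^\alpha-\partial_\tau u^{\alpha'}=X_Hh_{\alpha\alpha'}$.

By the real-analytic form of Cartan's theorem B, we can write $h_{\alpha\alpha'}=b_\alpha-b_{\alpha'}$ at $\hbar=0$, with $b_\alpha$ real-analytic. On each torus the $\bar\partial b_\alpha$ define a global closed $(0,1)$-form. We subtract from all $b_\alpha$ one real-analytic function, given by a Fourier series, so that this form becomes translation invariant. Since $X_H$ is also translation invariant,
\[
\mathsf A=\partial_\tau u^\alpha-X_Hb_\alpha
\]
is a global holomorphic function on each torus, and hence a constant. The function $\mathsf B=-\overline{X_H}\,b_\alpha$ is constant on each torus as well. Thus $\mathsf A$ and $\mathsf B$ are real-analytic functions of $(\tau,u)$.

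Extend the $b_\alpha$ to real $\hbar$. The functions $u^\alpha-\hbar b_\alpha$ agree up to $O(\hbar^2)$. Patch them by a partition of unity into a function $\hat u$. Let $\varphi\in(\BR/\BZ)^{2N}$ be flat coordinates on the tori, extended smoothly. Along a straight segment $\tau(s)$, Eq.\ \eqref{CM} is the real vector field $\hbar^{-1}(\dot\tau{\bf v}+{\rm c.c.})$. It takes the form
\beq\label{normal}
\frac{d\hat u}{ds}=\mathsf G(\tau,\hat u)+\hbar\,\mathsf r_1,\qquad
\frac{d\varphi}{ds}=\frac{\omega(\tau,\hat u)}\hbar+\mathsf r_2,\qquad\mathsf G=\dot\tau\mathsf A+\bar{\dot\tau}\mathsf B,
\eeq
where $\mathsf r_1,\mathsf r_2$ are smooth in all variables up to $\hbar=0$. Apply Gronwall's lemma to \eqref{normal} and to its linearization. Along a compact arc of a solution of $du/ds=\mathsf G$ in $\cB$, we find:
\begin{itemize}
\item[(a)] an initial distance $O(\hbar)$ between $\hat u$ and that solution remains $O(\hbar)$;
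\item[(b)] the flow distorts the norm $|d\hat u|/\hbar+|d\varphi|$ by a bounded factor, in both directions.
\end{itemize}
Any other smooth extension $\tilde u$ of $u|_{\hbar=0}$ differs from $\hat u$ by $\hbar$ times a smooth function. This changes $d\hat u/ds$ at $\hbar=0$ by a derivative along the torus. Therefore
\begin{itemize}
\item[(c)] $\mathsf G$ is the Haar average of $d\tilde u/ds|_{\hbar=0}$. In particular it is globally defined on $\cB$.
\end{itemize}

\subsection{Initial data}\label{init}
Extend the indices by $w_{j+N}=w_j+\tau$ and $v_{j+N}=v_j+\hbar$. Put $q_j=e(w_{j+1}-w_j)$, so that $q_1\cdots q_N=\qe$. In the \emph{separated region}, all $|q_j|<\epsilon$, $|\re v|<2$, and $\im v$ lies in a small ball in $\cY$. The number $\epsilon$ is small and independent of $\hbar$. We shrink this region slightly when we use Cauchy's estimates.

\emph{Exact actions.} Eq.\ \eqref{CM} is the Sutherland system for the infinitely many points $w_j$, $j\in\BZ$. Its Lax matrix has diagonal entries $v_j$ and off-diagonal entries $g\pi/\sin\pi(w_j-w_l)$ \cite{OP}. All sums in the Lax equation converge exponentially, and the second matrix of the Lax pair commutes with $j\mapsto j+N$. After a Fourier transform the Lax matrix becomes
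\[
\frac\hbar{2\pi\ii}\partial_t+\mathcal L(t),\qquad
\mathcal L_{jl}(t)=v_j\delta_{jl}+g\sum_{n}{}'\frac{\pi\,e(nt)}{\sin\pi(w_j-w_l+n\tau)},\qquad t\in\BR/\BZ,
\]
where the prime omits the term $j=l$, $n=0$. The Lax equation says that the Floquet multipliers of this operator are conserved.

Comparing poles and multipliers in $w$, we see that $\mathcal L(t)$ is conjugate to $L(t-\frac\tau2)-\frac m2$. So its eigenvalues are the $x_j$ of \eqref{Aper}. Moreover $\mathcal L={\rm diag}(v)+O(\max|q_j|^{1/2})$.

Diagonalize $\mathcal L$ by a periodic gauge transformation. The linear system becomes
\[
\hbar c'=(-2\pi\ii\,{\rm diag}(x)+\hbar B)c,\qquad B=O(\max|q_j|^{1/2}).
\]
Fix $j$. The ratios $\rho_l=c_l/c_j$ satisfy
\[
\hbar\rho_l'+2\pi\ii(x_l-x_j)\rho_l=\hbar\big((B\rho)_l-\rho_l(B\rho)_j\big).
\]
Since $\im(x_l-x_j)$ is bounded away from zero, the operator on the left has a uniformly bounded inverse on periodic functions. The contraction principle gives a periodic solution with $\rho_l=O(\hbar)$ for $l\ne j$, holomorphic in the parameters.

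The corresponding multiplier is $e(-\mathsf a_j/\hbar)$, where $\mathsf a_j$ equals the period \eqref{Aper} up to $O(\hbar)$. Each $\mathsf a_j$ is conserved. It is a bounded holomorphic function of $(q_1,\dots,q_N,v)$, and it equals $v_j$ when all $q_l$ vanish. We use $(w,a,\tau)$, with $a=\mathsf a$, as coordinates on the separated region.

\emph{Exact angles.} Suppose $\re v_1<\dots<\re v_N<\re v_1+\hbar$ and the $q_j$ are small enough. Then all $q_j\to0$ as $\tau\to\ii\infty$. On this open set of \emph{escaping} trajectories, the conserved brackets $\{\mathsf a_i,\mathsf a_j\}$ tend to zero. Hence they vanish identically. The form $\hbar\,v\cdot dw-H\,d\tau$ is thus closed at fixed $a$. Integrating its power series in the $q_j$, we get
\[
\hbar\,v\cdot dw-H\,d\tau=d\big(\hbar\,a\cdot w-\tfrac12\tau a^2+\hbar\,\mathsf S-F_\hbar\big).
\]
Here $F_\hbar(a,\qe)$ collects the positive powers of $\qe$, and $\mathsf S$ has mean zero over real shifts of $w$. Since $\partial_w\mathsf S=v-a$, the function $\mathsf S$ and its derivatives are small with $\epsilon$, uniformly in $\hbar$. The mean of the coefficient of $d\tau$ gives $F_\hbar=\cF^{\rm inst}+O(\hbar)$. By Jacobi's theorem,
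\beq\label{angle}
w+\partial_a\mathsf S-\hbar^{-1}(\tau a+\partial_aF_\hbar)
\eeq
is conserved. On an escaping trajectory it equals $\lim(w-\tau a/\hbar)$.

\emph{Matching with $\Theta$.} Note first that $\Theta$ never vanishes identically in $(w,\tau)$. Indeed, among the $n$ minimizing $\re n^2$, exactly one has the least $\re\one\cdot n$. It dominates its Fourier mode in $w$ as $\tau\to\ii\infty$.

Let $0<\re\sigma_1<\dots<\re\sigma_N<1$, and put $n^{(j)}=\sigma+\mathsf e_1+\dots+\mathsf e_j$. Let $\tau\to\ii\infty$ with $\hbar$ fixed. For $w=\tau(\sigma_j+\frac12)+O(1)$, the two terms $n^{(j-1)}$ and $n^{(j)}$ dominate \eqref{Theta}. So $\Theta$ has the $N$ simple zeros
\[
w_j=\tau(\sigma_j+\tfrac12)-\eta_j+\tfrac12+\tfrac1{2\pi\ii}\log r_j(\hbar n^{(j-1)})+o(1).
\]
They solve \eqref{CM} and form an escaping trajectory. Comparing with \eqref{angle} and using \eqref{loop}, we find
\beq\label{match}
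\sigma=\frac a\hbar-\frac\one2,\qquad\eta=\frac{a_D(a,\tau)}\hbar-w-\partial_a\mathsf S+\mathsf b_\hbar(a,\tau).
\eeq
The function $\mathsf b_\hbar$ is holomorphic, and bounded uniformly in $\hbar$ and in large $\im\tau$.

Now use \eqref{match} to define $(\sigma,\eta)$ on the whole separated region. These functions are constant along trajectories. The identities $\Theta(w_j;\sigma,\eta,\tau)=0$ hold on an open subset of this connected region, so they hold throughout. Thus every trajectory in the region consists of the zeros of the corresponding $\Theta$.

\emph{All parameters are covered.} Let $(y,\xi)=\hbar\im(\sigma,\eta)$ lie in a compact subset of $\cY\times\BR^N$. Fix $\tau_0$ with bounded real part and large $T=\im\tau_0$. Since $\Theta$ is periodic in $\sigma$, we may take any $a\in\hbar(\sigma+\frac12\one+\BZ^N)$ in \eqref{match}. Take one within $O(\hbar)$ of $a(y,\xi,\tau_0)$. Then $d=\im(a_D/\hbar-\eta)$ is $O(T)$.

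Replace $(a,\tau_0)$ by $(a+\hbar n,\tau_0+\hbar s)$, with $n\in\BZ^N$ and $0\le s\le T$. This adds $Tn+sy+O(1+|n|)$ to $d$. As the $y_j$ are distinct, the set of $s$ for which two of the numbers $d_j+sy_j$ are within $\kappa T$ modulo $T$ has measure $O(\kappa T)$. Fix a small $\kappa$ and choose $s$ outside this set. After choosing a bounded $n$ and permuting the indices, the numbers $d_1<\dots<d_N<d_1+T$ have gaps at least $\kappa T-O(1)$. For large $T$, the contraction principle then solves \eqref{match} for $w$ in the separated region.

So, at some time within $O(\hbar)$ of $\tau_0$, the zeros of $\Theta$ define a point $\Phi$ within $O(\hbar)$ of the torus over $u(y,\xi,\tau_0)$. On the separated region, $\hat u=u(a,\tau)+O(\hbar)$ together with first derivatives. Differentiating \eqref{match} at this fixed time therefore gives
\beq\label{bilip}
|d\hat u|/\hbar+|d\varphi|\ \asymp\ |da|/\hbar+|dw|\ \asymp\ |d\sigma|+|d\eta| .
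\eeq

\subsection{Proof of Lemmas \ref{transport} and \ref{slow}}
The conclusion of section \ref{init} holds for every $\tau_0$ with large imaginary part. Comparing it with (a), we see that at weak coupling the surfaces of constant $(y,\xi)$ are integral surfaces of
\[
du=\mathsf A\,d\tau+\mathsf B\,d\bar\tau .
\]
They fill an open subset of $\cB$. The tangency is a real-analytic identity, so it persists when $a$ and $a_D$ are continued along any path in $\cB$. Thus the paths of constant $(y,\xi)$ solve $du/ds=\mathsf G$ everywhere.

Transport the initial point of section \ref{init} by \eqref{CM}, first to $\tau_0$ and then down the ray. By (a), the solution $\Phi$ exists and stays within $O(\hbar)$ of $A(\tau,u)$. By (b), the estimate \eqref{bilip} persists. So $d\Phi$ is bounded, and every limit $\Phi_0$ is an entire map to a torus with bounded derivative. Such a map is affine. The lower bound in \eqref{bilip} shows that it is surjective.

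By analytic continuation, \eqref{prod} holds along the path with the zeros given by $\Phi$, and $\mathsf c\not\equiv0$ as a function of $\tau$. The zeros are simple for generic $\tau$, so $\Theta$ determines $\Phi$ independently of all choices. Integrate \eqref{KP} over a horizontal period which avoids the zeros. The right side drops out, and we find that $\partial_\tau^2\log\mathsf c$ is holomorphic. Hence $\mathsf c$ has no zeros. This proves Lemma \ref{transport}.

For (1) of Lemma \ref{slow}, apply (c) to $\tilde u=\sum\pi_\alpha u^\alpha$, where $\pi_\alpha$ is a partition of unity depending only on $\tau$ and the point of ${\rm Sym}^NE_\tau$. In a chart $\alpha'$, at $\hbar=0$,
\[
\frac{d\tilde u}{ds}=\dot\tau\sum_\alpha\pi_\alpha\,\partial_\tau u^\alpha+\sum_\alpha(\dot\tau X_H\pi_\alpha+{\rm c.c.})\,h_{\alpha\alpha'} .
\]
The $l$-th components of $\partial_\tau u^\alpha$ and $h_{\alpha\alpha'}$ have degrees at most $l-2$ and $l-1$. The function $X_H{\rm tr}X^r$ has degree one. So \eqref{deg} and \eqref{proper} give (1).

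The flow \eqref{CM} preserves the Liouville volume, and (2) follows from (a) as $\hbar\to0$.

For (3), choose a smooth trivialization of $\cP$ in the real parameter $\hbar$, preserving $\tau$, near the given compact part of $\cP_0$. In this trivialization the flow is
\[
\hbar^{-1}(\dot\tau X_H+{\rm c.c.})+{\bf w}+O(\hbar),
\]
with ${\bf w}$ smooth on $\cP_0|_{\rm segment}$. Apply (c) to the extension of $u$ which does not depend on $\hbar$. $\blacksquare$

\begin{thebibliography}{99}
\bibitem{ABT} P.~Arnaudo, G.~Bonelli, A.~Tanzini, \emph{On the convergence of Nekrasov functions}, arXiv:2212.06741.
\bibitem{Be} M.~Bertola, \emph{Boutroux curves with external field: equilibrium measures without a variational problem}, Anal. Math. Phys. {\bf 1} (2011).
\bibitem{BDGT} G.~Bonelli, F.~Del Monte, P.~Gavrylenko, A.~Tanzini, \emph{$\mathcal N=2^*$ gauge theory, free fermions on the torus and Painlev\'e VI}, arXiv:1901.10497.
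\bibitem{BE} A.~Braverman, P.~Etingof, \emph{Instanton counting via affine Lie algebras II}, arXiv:math/0409441.
\bibitem{Da} F.~David, \emph{Phases of the large-$N$ matrix model and non-perturbative effects in 2D gravity}, Nucl. Phys. B {\bf 348} (1991).
\bibitem{DDG} F.~Del Monte, H.~Desiraju, P.~Gavrylenko, \emph{Isomonodromic tau functions on a torus as Fredholm determinants, and charged partitions}, arXiv:2011.06292.
\bibitem{DGP} H.~Desiraju, P.~Ghosal, A.~Prokhorov, \emph{Proof of Zamolodchikov conjecture for semi-classical conformal blocks on the torus}, arXiv:2407.05839.
\bibitem{DP} E.~D'Hoker, D.~H.~Phong, \emph{Calogero-Moser systems in $SU(N)$ Seiberg-Witten theory}, arXiv:hep-th/9709053.
\bibitem{DW} R.~Donagi, E.~Witten, \emph{Supersymmetric Yang-Mills theory and integrable systems}, Nucl. Phys. B {\bf 460} (1996) 299--334.
\bibitem{GN} A.~Grekov, N.~Nekrasov, \emph{Elliptic analogue of Vershik-Kerov limit shape}, arXiv:2403.07168.
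\bibitem{GN2} A.~Grekov, N.~Nekrasov, \emph{Vershik-Kerov in higher times}, arXiv:2412.18724.
\bibitem{Gu} R.~Guralnick, \emph{A note on pairs of matrices with rank one commutator}, Linear and Multilinear Algebra {\bf 8} (1979).
\bibitem{Kr} I.~Krichever, \emph{Elliptic solutions of the Kadomtsev-Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. {\bf 14} (1980) 282--290.
\bibitem{Kr2} I.~Krichever, \emph{Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations}, Mosc. Math. J. {\bf 2} (2002).
\bibitem{LF} B.~Le Floch, \emph{Convergence of Nekrasov instanton sum with adjoint matter}, arXiv:2602.19425.
\bibitem{LO} A.~Levin, M.~Olshanetsky, \emph{Hierarchies of isomonodromic deformations and Hitchin systems}, Amer. Math. Soc. Transl. Ser. 2, {\bf 191} (1999).
\bibitem{LS} B.~Logan, L.~Shepp, \emph{A variational problem for random Young tableaux}, Adv. Math. {\bf 26} (1977) 206--222.
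\bibitem{MJD} T.~Miwa, M.~Jimbo, E.~Date, \emph{Solitons}, Cambridge University Press, 2000.
\bibitem{NY} H.~Nakajima, K.~Yoshioka, \emph{Instanton counting on blowup. I}, Invent. Math. {\bf 162} (2005).
\bibitem{N} N.~Nekrasov, \emph{Seiberg-Witten prepotential from instanton counting}, Adv. Theor. Math. Phys. {\bf 7} (2003) 831--864.
\bibitem{NO} N.~Nekrasov, A.~Okounkov, \emph{Seiberg-Witten theory and random partitions}, arXiv:hep-th/0306238.
\bibitem{OP} M.~Olshanetsky, A.~Perelomov, \emph{Classical integrable finite-dimensional systems related to Lie algebras}, Phys. Rep. {\bf 71} (1981).
\bibitem{SZ} Z.~Shi, R.~Zhang, \emph{Sobolev differentiability properties of logarithmic modulus of real analytic functions}, arXiv:2205.02159.
\bibitem{Ta} K.~Takasaki, \emph{Spectral curves and Whitham equations in isomonodromic problems of Schlesinger type}, Asian J. Math. {\bf 2} (1998).
\bibitem{VK} A.~Vershik, S.~Kerov, \emph{Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux}, Dokl. Akad. Nauk SSSR {\bf 233} (1977) 1024--1027.
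\bibitem{Wi} G.~Wilson, \emph{Collisions of Calogero-Moser particles and an adelic Grassmannian}, Invent. Math. {\bf 133} (1998) 1--41.
\end{thebibliography}

\end{document}
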